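\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[a4paper,textwidth=16.2cm,textheight=23.3cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{defin}{Definition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\tot}{\tau_{\mathrm{tot}}}
\newcommand{\Ya}{Y_{\mathrm{cr,a}}}
\newcommand{\Yb}{Y_{\mathrm{cr,b}}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Unitary matrix models with arbitrary quark masses]{Phases of unitary matrix models with arbitrary quark masses and the absence of second order transitions}
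\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the planar Gross--Witten--Wadia model coupled to quarks with an arbitrary spectrum of masses. The number of cuts is at most two plus the number of times the statistics changes along the spectrum, and this bound is attained. For quarks of a single statistics we find every phase boundary and the leading singularity across it. The transitions from one cut to two cuts have been reported to be second order for equal masses. We show that the second derivative of the free energy is continuous there, while the third jumps for fermions and is infinite for bosons. The continuity is a general fact. We prove that the planar free energy of a unitary one-matrix model is of class $C^2$ on the whole space of real analytic potentials, and that its Hessian has modulus of continuity $1/\log(1/\delta)$, uniformly on bounded sets. This modulus is optimal, and the statement is false for smooth potentials.
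\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Unitary matrix integrals serve as solvable models in gauge theory, combinatorics and the theory of Toeplitz determinants, and much of their interest comes from their phase transitions at large $N$. The basic example is the Gross--Witten--Wadia (GWW) model \cite{GW,Wadia}, in which a gap opens in the eigenvalue distribution at a third order transition.

Quarks are added through determinant insertions \cite{Minahan,RT,Russo}. Santilli and Tierz \cite{ST} studied the case in which all quarks have the same statistics and the same non-zero mass. They found an ungapped phase (0), two one-cut phases (Ia, Ib) and two two-cut phases (II, III). They argued that the transitions out of Phase 0 are third order and that those from one cut to two cuts are second order, and they asked for a more rigorous treatment. Since then, Voloshyn \cite{Vol} has computed the jump at the ungapped-to-gapped transition for degenerate fermions, and related models have been analyzed in \cite{MA,Malik}. For trigonometric potentials of low degree, Itoyama and Yoshioka \cite{IY} argue from $\beta$-functions that the transitions are third order rather than second.

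In this work we allow arbitrary masses. We show that no second order transition occurs, either in this model or in any unitary one-matrix model with a real analytic potential.

The closest earlier results concern Hermitian models. The free energy is analytic at regular potentials \cite{KM}. The merging of two cuts is third order \cite{BE}, and at the birth of a cut the third derivative diverges \cite{Eynard,AMM}. Mart\'inez-Finkelshtein, Orive and Rakhmanov \cite{MOR} describe the transitions of polynomial potentials as the temperature varies. They build on the differentiation formula of \cite{BR} and complement it with formulas for the other couplings. These analyses of critical points follow one distinguished parameter or one type of degeneration. We know of no earlier estimate that holds in all couplings at once, uniformly across arbitrarily degenerate critical points.

The model is defined in Section \ref{sec:model}, and three results follow. In Section \ref{sec:phases} we prove an optimal bound on the number of cuts (Theorem \ref{thm:cuts}), and obtain the complete phase diagram for any spectrum of fermions or of bosons (Theorem \ref{thm:diagram}). For equal masses, this corrects the four boundaries between one-cut and two-cut phases in the diagram of \cite{ST}. In Section \ref{sec:WL} we use the Wilson loop to compute the leading singularity at each boundary, with its coefficient (Theorem \ref{thm:orders}).

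In Section \ref{sec:general}, which does not rely on Sections \ref{sec:phases} and \ref{sec:WL}, we pass to arbitrary real analytic potentials and determine the optimal regularity of the planar free energy (Theorem \ref{thm:C2}). Section \ref{sec:outlook} lists open problems, and the Appendix contains two technical steps.

\section{The model}\label{sec:model}

\subsection{The model and its parameters}

Consider the one-plaquette $U(N)$ theory with inverse 't Hooft coupling $Y\in\mathbb R$ and $K$ flavours,
\begin{equation}\label{Z}
\mathcal Z=\int_{U(N)}\dd U\; e^{NY(\tr U+\tr U^\dagger)}\prod_{f=1}^K\left|\det(\mu_f-U)\right|^{2\epsilon_f}.
\end{equation}
The number $\mu_f>1$ encodes the mass of a flavour, and $\epsilon_f$ is $+1$ for a fermion and $-1$ for a boson.

\subsection*{Notation}
Put $y=\cos\theta$ and $c=\frac12(\mu+\mu^{-1})$, so that $|\mu-e^{\ii\theta}|^2=2\mu(c-y)$. We let $N\to\infty$ with $K=O(N)$ and with all $c_f$ in a fixed compact subset of $(1,\infty)$. We assume that $\frac1N\sum_f\epsilon_f\delta_{c_f}$ converges weakly to a signed measure $\tau\neq0$, of total mass $\tot$. After dropping the factors $2\mu_f$, the potential converges uniformly to
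\begin{equation}\label{V}
V=-2Yy-\int\log|c-y|\,\dd\tau(c).
\end{equation}
The model is \emph{fermionic} if $\tau\ge0$ and \emph{bosonic} if $\tau\le0$. For equal masses $\tau$ is a single atom. Its weight, also written $\tau$, is the Veneziano parameter of \cite{ST}.

\subsection{The planar limit}

We use the following standard facts. For every continuous real $V$ on the circle \cite{HP},
\begin{equation}\label{F}
\mf(V):=\lim_{N\to\infty}\frac1{N^2}\log\int\dd U\,e^{-N\tr V(U)}
=-\min_\nu\left[\iint\log\frac{1}{|e^{\ii\theta}-e^{\ii\theta'}|}\,\dd\nu\,\dd\nu+\int V\dd\nu\right],
\end{equation}
where $\nu$ runs over probability measures. The minimizer $\nu_V$ is unique. A probability measure $\dd\nu=\rho\,\frac{\dd\theta}{2\pi}$ with bounded density is the minimizer if and only if, for some constant $\ell$,
\begin{equation}\label{EL}
\varphi(\theta):=V(\theta)-2\int\log|e^{\ii\theta}-e^{\ii\theta'}|\,\dd\nu(\theta')-\ell\ \ge0,\qquad\text{with equality on }\supp\nu
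\end{equation}
\cite[Ch.~I]{SaffTotik}. Let $\Lambda$ be the operator that multiplies the $k$th Fourier mode by $|k|$. The definition of $\varphi$ gives
\begin{equation}\label{rhophi}
\rho=1+\Lambda(\varphi-V).
\end{equation}

If $V$ is real analytic, there is a real analytic function $R_V$ such that
\begin{equation}\label{sqrtR}
\rho=\sqrt{\max(R_V,0)}.
\end{equation}
This is the circular version of a theorem of \cite{DKM}, and we recall its proof in Appendix \ref{app:loop}. Hence $\Gamma_V:=\supp\nu_V$ is either the circle or a finite union of arcs, called cuts.

Throughout, the order of a transition refers to the derivatives of the limit $\mf$.

\section{Phase structure}\label{sec:phases}

\subsection{Large $N$}

The potential \eqref{V} is even in $\theta$, and so is $\nu_V$. Let $m$ be the image of $\nu_V$ under $y=\cos\theta$, let $S\subset[-1,1]$ be its support, and define
\begin{equation}\label{Phi}
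\Phi(z)=-2Y+\int\frac{\dd\tau(c)}{c-z}-\int\frac{\dd m(y)}{z-y}=-2Y-\frac{1+\tot}{z}+O(z^{-2}).
\end{equation}
The density of $m$ is $\frac1\pi\im\Phi(y+\ii0)$, and $\dd\varphi/\dd y=\Phi$ in the gaps. By Appendix \ref{app:loop}, $R=(z^2-1)\Phi^2$ is holomorphic near $[-1,1]$ and equals $R_V$ at $z=\cos\theta$.

Suppose that $S$ consists of $q$ intervals and has $p$ endpoints $e_1,\dots,e_p$ in $(-1,1)$. Then $p$ is the number of cuts on the circle, with $p=0$ in the ungapped case. Let
\[
w(z)=\Bigg[\prod_{i=1}^p(z-e_i)\Big/\prod_{e\in S\cap\{\pm1\}}(z-e)\Bigg]^{1/2}\sim z^{p-q},
\]
which is holomorphic off $S$ and positive on $(1,\infty)$. Both $\Phi$ and $w$ change sign across $S$. The ratio $M=\Phi/w$ therefore has no jump there, and it is $O(|z-e|^{-1/2})$ at each endpoint $e$. Thus $M$ is holomorphic off $\supp\tau$, and Liouville's theorem gives
\begin{equation}\label{M}
\Phi=Mw,\qquad M(z)=\text{polynomial}+\int\frac{\dd\tau(c)}{w(c)(c-z)},\qquad M(z)=O(z^{q-p}).
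\end{equation}

Conversely, a function of the form \eqref{M} with the expansion \eqref{Phi} defines a real measure $m$ of mass one on $S$. By \eqref{EL}, it is the minimizer exactly when three conditions hold: $m\ge0$; the integral of $\Phi$ over each interior gap vanishes; and $\varphi\ge0$ in all gaps. We then call the solution \emph{admissible}.

\subsection*{The number of cuts}

Let $s$ be the least degree of a real polynomial $\Pi$ such that $\Pi\tau$ is a non-zero positive measure, and assume that it is finite. For finitely many masses, $s$ is the number of sign changes among the Veneziano parameters ordered by mass.

By Rolle's theorem applied to $\varphi$, the function $M$ has a zero $x_j$ in each of the $q-1$ interior gaps. Put $X(z)=\prod_j(z-x_j)$. Then $\Pi M/X$ is holomorphic off $\supp\tau$ and is $O(z^{s+1-p})$ at infinity. Contracting a large circle onto $\supp\tau$, where $Xw>0$, gives
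\[
\oint\frac{\dd z}{2\pi\ii}\,\frac{\Pi M}{X}=-\int\frac{\Pi\,\dd\tau}{Xw}\neq0 .
\]
So the integrand is not $O(z^{-2})$, and $p\le s+2$.

In the other direction, fix $1<c_1<\dots<c_n$ and any $S$ with $p=n+1$. We look for a solution
\[
\Phi=\kappa\,\frac{X(z)w(z)}{\prod_f(c_f-z)},\qquad \deg X\le q-1 .
\]
The vanishing of the integrals over the interior gaps is a system of $q-1$ homogeneous linear equations, so it has a real solution $X\ne0$. This $X$ changes sign in each interior gap. It thus has one simple zero in each of them and no other zero.

When $z$ passes above an interior gap, the arguments of $X$ and of $w$ each change by $\pi$. Hence $\im\Phi(y+\ii0)$ has one sign on $S$, and a real $\kappa$ makes $m$ a probability measure. Since $\Phi=O(z^{p-1-n})=O(1)$, it has the form \eqref{Phi} for some $Y$ and some $\tau$ carried by the $c_f$. The positivity of $m$ forces $\Phi>0$ just to the right of each interval of $S$ and $\Phi<0$ just to the left. Moreover $\Phi$ changes sign once in each interior gap, and not at all in a gap containing $\pm1$. Therefore $\varphi\ge0$, and the solution is admissible. We have proved a rule of signs for the cuts.

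\begin{thm}\label{thm:cuts}
The model \eqref{Z} has at most $s+2$ cuts. Conversely, for any $n$ distinct masses, every union of $n+1$ disjoint closed arcs that is invariant under $\theta\mapsto-\theta$ is the eigenvalue support for suitable $Y,\tau_1,\dots,\tau_n$. As $s\le n-1$ in that case, the bound is attained for every $s$.
\end{thm}

\begin{rmk}
For fields of finitely many point charges, counting degrees bounds the number of cuts in terms of the number of charges; see \cite{OS}. The bound above does not depend on how many masses there are. Sign changes have been used to control supports in a different problem in \cite{CK}.
\end{rmk}

In the rest of this section and in Section \ref{sec:WL}, the model is fermionic or bosonic. Then $s=0$ and $p\le2$, which leaves five shapes for $S$. We name them as in \cite{ST}, and write $u=\frac{a+b}2$ and $r=\frac{b-a}2$.

\subsection*{Ungapped solution: Phase 0}
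For $S=[-1,1]$, equations \eqref{Phi} and \eqref{M} give $\Phi=-\rho_0(z)/\sqrt{z^2-1}$, where
\begin{equation}\label{rho0}
\rho_0(y)=1+\tot+2Yy-\int\frac{\sqrt{c^2-1}}{c-y}\,\dd\tau(c)=1-\Lambda V .
\end{equation}
This is admissible if and only if $\rho_0\ge0$ on $[-1,1]$. The values $\rho_0(-1)$ and $\rho_0(1)$ vanish, respectively, at
\[
\Ya=\frac12+\int\frac{\dd\tau}{\mu+1},\qquad \Yb=-\frac12+\int\frac{\dd\tau}{\mu-1}.
\]
We will also need a combination that does not depend on $Y$:
\begin{equation}\label{J}
J(y)=\rho_0(y)-y\rho_0'(y)=1+\tot-\int\frac{\sqrt{c^2-1}\,(c-2y)}{(c-y)^2}\,\dd\tau(c).
\end{equation}

\subsection*{One-cut solutions: Phases Ia and Ib}
In Phase Ia, $S=[a,1]$ and
\begin{equation}\label{Ia}
w=\sqrt{\frac{z-a}{z-1}},\qquad M=-2Y+\int\frac{\dd\tau(c)}{w(c)(c-z)},\qquad Y(1-a)+\int\frac{\dd\tau}{w(c)}=1+\tot .
\end{equation}
The measure $m$ is positive if and only if $M\le0$ on $S$. The last equation defines $Y$ as a function of $a\in(-1,1)$, with
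\begin{equation}\label{dYda}
\frac{\dd Y}{\dd a}=-\frac{M(a)}{2(1-a)} .
\end{equation}
As $a\to1$ we have $Y\to+\infty$. As $a\to-1$ we have $Y\to\Ya$ and $M\to-\rho_0(z)/(1+z)$, so that
\begin{equation}\label{MJ}
M(-1)\to-J(-1).
\end{equation}

In Phase Ib, $S=[-1,b]$. The reflection $(y,Y,c)\mapsto(-y,-Y,-c)$ exchanges the two phases. Our arguments for Phase Ia remain valid when $\supp\tau\subset(-\infty,-1)$, because $w(c)>0$ there too. They therefore cover Phase Ib as well.

\subsection*{Two-cut solution: Phase II}
Here $S=[a,b]$, $w=\sqrt{(z-a)(z-b)}$, and the polynomial in \eqref{M} vanishes. The expansion \eqref{Phi} requires
\begin{equation}\label{II}
2Y=\int\frac{\dd\tau(c)}{\sqrt{(c-a)(c-b)}},\qquad
\Psi(a,b):=\int\left[\frac{|c-u|}{\sqrt{(c-a)(c-b)}}-1\right]\dd\tau(c)=1 .
\end{equation}
Positivity of $m$ means $M\ge0$ on $S$, and $M$ has the sign of $\tau$ on all of $[-1,1]$. So this phase is impossible for bosons, and every solution of \eqref{II} is admissible for fermions.

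\subsection*{Two-cut solution: Phase III}
Here $S=[-1,a]\cup[b,1]$ and
\begin{equation}\label{III}
w=\sqrt{\frac{(z-a)(z-b)}{z^2-1}},\qquad M=-2Y+\int\frac{\dd\tau(c)}{w(c)(c-z)} .
\end{equation}
The endpoints satisfy
\begin{equation}\label{period}
-Y(a+b)+\int\frac{\dd\tau}{w(c)}=1+\tot,\qquad \int_a^bMw\,\dd y=0 .
\end{equation}
Positivity means $M\ge0$ on $[-1,a]$ and $M\le0$ on $[b,1]$. In all the gapped phases $M'$ has the sign of $\tau$ on $[-1,1]$. Phase III is therefore impossible for fermions.

\subsection{Phase diagram}

We now fix $\tau$ and let $Y$ vary.

\subsection*{Fermions}
In Phase Ia the function $M$ is increasing, so the solution is admissible if and only if $M(1)\le0$. From \eqref{Ia},
\[
\tfrac12(1-a)M(1)=\Psi(a,1)-1 .
\]
The condition is thus $\Psi(a,1)\le1$, and in Phase Ib it is $\Psi(-1,b)\le1$. Since $\rho_0$ is concave, Phase 0 is the range $\Yb\le Y\le\Ya$. The function $\Psi$ vanishes at $a=b$, increases strictly when $[a,b]$ is enlarged, and satisfies
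\[
\Psi(-1,1)=\int\frac{2\,\dd\tau}{\mu^2-1}=1+\Yb-\Ya .
\]

The admissible solutions therefore form one continuous path. It starts with $S=[-1,b]$ and $b$ increasing from $-1$. If $\Psi(-1,1)\le1$, it reaches $b=1$ and crosses Phase 0. Otherwise it meets the level curve $\Psi=1$ and follows it until $b=1$. It ends with $S=[a,1]$ and $a$ increasing to $1$. Along the path $Y$ is continuous and runs from $-\infty$ to $+\infty$. It takes no value twice, because the minimizer is unique, so it is increasing.

\subsection*{Bosons}
Now $M$ is decreasing, and the inequality in \eqref{EL} becomes essential. In Phase Ia put $x=\sqrt{(1+a)/2}$. Integrating with $w$ as the variable and using \eqref{Ia}, the value of $\varphi$ at $y=-1$ is
\begin{equation}\label{A}
\mA=-\int_{-1}^aMw\,\dd y=4Yx-2(1+\tot)\artanh x+2\int\artanh\frac{x}{w(c)}\,\dd\tau(c).
\end{equation}
The solution is admissible if and only if $\mA\ge0$. Necessity is clear. For sufficiency, note that $w>0$ in the gap, so $\mA\ge0$ forces $M(a)<0$ and hence $m\ge0$. In the gap, $\Phi$ can change sign only from $+$ to $-$, so $\varphi\ge\min(\mA,0)=0$.

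The derivative of \eqref{A} in $x$ at fixed $Y$ is
\[
\frac{2}{1-x^2}\left[Y(1-a)+\int\frac{\dd\tau}{w(c)}-1-\tot\right]=0 .
\]
Thus $\dd\mA=4x\,\dd Y$ along the family \eqref{Ia}. By \eqref{dYda}, both $Y$ and $\mA$ have positive derivative in $a$ wherever $\mA\ge0$. Also $\mA>0$ near $a=1$, where $M<0$ on $[-1,1]$. If $J(-1)\ne0$, then by \eqref{MJ} the sign of $\mA$ near $a=-1$ is that of $J(-1)$. There are two cases.
\begin{itemize}
\item If $J(-1)\ge0$, every $a\in(-1,1)$ is admissible and Phase Ia is $Y>\Ya$. (For $J(-1)=0$, replace $\tau$ by $\lambda\tau$ and let $\lambda\uparrow1$.)
\item If $J(-1)<0$, then $\mA$ has exactly one zero $a_+\in(-1,1)$. Phase Ia is the closed half-line $Y\ge Y_+:=Y(a_+)$.
\end{itemize}
In the same way, Phase Ib is $Y<\Yb$ if $J(1)\ge0$. Otherwise it is a closed half-line $Y\le Y_-$, ending at some $b_-<1$.

Next, $\rho_0$ is strictly convex and $\rho_0(0)=J(0)$. So Phase 0 is a compact interval of $Y$ if $J(0)>0$, a point if $J(0)=0$, and empty if $J(0)<0$. When $J(0)>0$, the density at the upper end of the interval has a single zero $y_*\in[-1,0)$. At $Y=\Ya$ we have $\rho_0'(-1)=J(-1)$, so by convexity $y_*=-1$ exactly when $J(-1)\ge0$. Otherwise $y_*$ is a double zero, which means
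\begin{equation}\label{Yc}
J(y_*)=0,\qquad Y=\frac12\int\frac{\sqrt{c^2-1}}{(c-y_*)^2}\,\dd\tau(c).
\end{equation}
The lower end is similar, with $y_*\in(0,1]$.

By Theorem \ref{thm:cuts}, all remaining values of $Y$ belong to Phase III. Finally, $J'=-y\rho_0''$ and $J(-1)-J(1)=-4\int(c^2-1)^{-3/2}\dd\tau$, so that $J(1)<J(-1)<J(0)$. This completes the classification.

\begin{thm}\label{thm:diagram}
For any fermionic or bosonic mass spectrum, the phases occur in the following order as $Y$ increases.
\begin{center}
\begin{tabular}{lll}
Fermions & $\Psi(-1,1)\le1$ & \textup{Ib, 0, Ia}\\
 & $\Psi(-1,1)>1$ & \textup{Ib, II, Ia}\\[3pt]
Bosons & $J(1)\ge0$ & \textup{Ib, 0, Ia}\\
 & $J(1)<0\le J(-1)$ & \textup{Ib, III, 0, Ia}\\
 & $J(-1)<0\le J(0)$ & \textup{Ib, III, 0, III, Ia}\\
 & $J(0)<0$ & \textup{Ib, III, Ia}
\end{tabular}
\end{center}
Phase \textup{0} is a single point when $\Psi(-1,1)=1$ (fermions) or $J(0)=0$ (bosons). It meets \textup{Ia} at $\Ya$, \textup{Ib} at $\Yb$, and \textup{III} at \eqref{Yc}. Phase \textup{II} ends at the solutions of \eqref{II} with $a=-1$ and with $b=1$. Phase \textup{III} meets \textup{Ia} at the unique zero of \eqref{A}, and meets \textup{Ib} at the zero of the reflected expression.
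\end{thm}

\subsection*{Equal masses}
For fermions, \eqref{II} gives $a,b=c-(\sqrt{1+2\tau}\pm1)^2/4Y$. Phase II exists for $\tau>\frac{\mu^2-1}2$, and it is the region
\begin{equation}\label{IIequal}
\frac\mu2\left(\frac{\sqrt{1+2\tau}+1}{\mu+1}\right)^2<Y<\frac\mu2\left(\frac{\sqrt{1+2\tau}-1}{\mu-1}\right)^2 .
\end{equation}
For bosons, $J(1)$, $J(-1)$ and $J(0)$ vanish, respectively, at
\[
-\tau=\frac{(\mu-1)^3}{2(3\mu-1)},\qquad\frac{(\mu+1)^3}{2(3\mu+1)},\qquad\frac{\mu^2+1}2 .
\]
The boundary between III and Ia is the curve, parametrized by $0<x<1$,
\begin{equation}\label{birthequal}
\tau=-\frac{\alpha}{\alpha-\frac{x}{\omega(1-x^2)}+\artanh\frac x\omega},\qquad Y=\frac{1+\tau-\tau/\omega}{2(1-x^2)},
\end{equation}
where $\alpha=\frac{x}{1-x^2}-\artanh x$ and $\omega=\sqrt{1+4\mu(1-x^2)/(\mu-1)^2}$. The substitution $(\mu,Y)\mapsto(-\mu,-Y)$ gives the boundary between Ib and III.

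\begin{rmk}
In the phase diagram of \cite{ST}, the lines $\Ya$ and $\Yb$ also separate the one-cut phases from the two-cut phases. For fermions these lines are only the tangents to the boundaries \eqref{IIequal} at the multicritical point. For bosons $Y_+<\Ya$ strictly. Indeed, at $Y_+$ the function $\varphi$ has a global minimum at $\theta=\pi$, where $\rho=0$, so \eqref{rhophi} gives $\rho_0(-1)=-\Lambda\varphi(\pi)>0$.
\end{rmk}

\section{Wilson loops and instantons}\label{sec:WL}

\subsection{Wilson loops}

The fundamental Wilson loop is $\langle\mathcal W\rangle=\int y\,\dd m=\frac12\partial_Y\mf$. We read the order of each transition from the susceptibility
\[
\chi=\partial_Y^2\mf=2\,\partial_Y\langle\mathcal W\rangle .
\]

\subsection*{The susceptibility}
A dot will denote $\partial_Y$. By Theorem \ref{thm:C2}, the integral of any smooth function against $m$ is of class $C^1$ in $Y$, critical points included. Therefore
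\[
\dot\Phi=-2-\frac{\chi}{2z^2}+O(z^{-3}).
\]
By Remark \ref{rmk:response}, to find $\dot\Phi$ it suffices to exhibit a function with the following properties. It is holomorphic off $S$, real on $\mathbb R\setminus S$, and equal to $-2+O(z^{-2})$ at infinity. Its boundary values on $S$ are imaginary, with at most inverse square root singularities. Its integral over each interior gap vanishes.

If $S=[a,b]$ is one interval, with $a=-1$ or $b=1$ allowed, that function is $-2(z-u)/\sqrt{(z-a)(z-b)}$. Hence
\begin{equation}\label{chi1}
\chi=\tfrac12(b-a)^2\qquad\text{in Phases 0, Ia, Ib and II.}
\end{equation}
In Phase III it is
\[
\dot\Phi=\frac{-2P(z)}{\sqrt{(z^2-1)(z-a)(z-b)}},\qquad P(z)=z(z-u)-\mathbb E[y(y-u)],
\]
where $\mathbb E$ is the normalized average over $(a,b)$ with weight $[(1-y^2)(y-a)(b-y)]^{-1/2}$. Expanding at infinity,
\begin{equation}\label{chi3}
\chi=2+2r^2-4\,\mathbb E[y(y-u)]=2u^2+2(1-a^2)+4P(a)\qquad\text{in Phase III.}
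\end{equation}

\subsection*{Motion of the endpoints}
In every gapped phase, $M\ne0$ at the endpoints $e\in(-1,1)$. For Phase III this holds because $M$ is strictly monotone and vanishes inside the gap. So $e$ is a simple zero of $R=(z^2-1)\Phi^2$. By Cauchy's formula $R$ is $C^1$ in $Y$, and the implicit function theorem gives $\dot e=-2\lim_{z\to e}(z-e)\dot\Phi/\Phi$. Explicitly,
\begin{equation}\label{flow}
\begin{aligned}
\text{Ia:}\quad&\dot a=-\frac{2(1-a)}{M(a)}, &\qquad \text{Ib:}\quad&\dot b=\frac{2(1+b)}{M(b)},\\
\text{II:}\quad&\dot a=\frac2{M(a)},\quad\dot b=\frac2{M(b)}, &\qquad
\text{III:}\quad&\dot a=-\frac{2P(a)}{rM(a)},\quad\dot b=\frac{2P(b)}{rM(b)}.
\end{aligned}
\end{equation}
Systems of this kind are the main tool of \cite{AMM,MOR}. The right-hand sides are analytic in $(a,b,Y)$, so $\chi$ is analytic in the interior of each phase.

\subsection*{From Phase 0 to one cut}
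In Phase 0, $\chi=2$. In Phase Ia, $\dot\chi=2(1-a)^2/M(a)$. By \eqref{MJ}, this tends to $-8/J(-1)$ as $Y\downarrow\Ya$, provided $J(-1)>0$. For fermions this proviso always holds, since at the transition $\rho_0\ge0$ is strictly concave and vanishes at $-1$.

Suppose that the model is bosonic and $J(-1)=0$. Along the family \eqref{Ia},
\[
\frac{\dd}{\dd a}\big[M(a)\big]=-2\frac{\dd Y}{\dd a}+\frac32M'(a).
\]
At $a=-1$ we have $\dd Y/\dd a=0$ and $M'=-\frac12\rho_0''(-1)$. Then \eqref{dYda} gives $Y-\Ya\sim\frac3{32}\rho_0''(-1)(1+a)^2$, while $\chi-2\sim-2(1+a)$.

\subsection*{From Phase II to one cut}
At the boundary with Ia we have $b=1$, and the two expressions for $\Phi$ agree. So $M_{\rm Ia}=(z-1)M_{\rm II}$, and $\dot a$ is continuous by \eqref{flow}. On the other hand $\dot b$ drops from $2/M_{\rm II}(1)>0$ to zero. By \eqref{chi1}, $\dot\chi$ jumps by $-2(1-a)/M_{\rm II}(1)$. At the boundary with Ib, $\dot b$ is continuous and $\dot a$ rises from zero to $2/M_{\rm II}(-1)$.

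\subsection*{From Phase III to Phase 0}
Let $Y$ tend to an end $Y_c$ of Phase III. Along any subsequence on which $(a,b,M)\to(a_0,b_0,M_0)$, continuity of $\Phi$ gives
\begin{equation}\label{limit}
R\big|_{Y=Y_c}=M_0(z)^2(z-a_0)(z-b_0).
\end{equation}
If $Y_c$ is given by \eqref{Yc}, the left side is $\rho_0^2$, whose only zero in $[-1,1]$ is $y_*$. Hence $a,b\to y_*$ and $\rho_0=-(z-y_*)M_0$, so that $M_0'(y_*)=-\frac12\rho_0''(y_*)$.

On the shrinking gap, $w$ is asymptotically proportional to $\sqrt{r^2-(y-u)^2}$. By \eqref{period}, the zero of $M$ is then at $u+o(r)$. Thus $M(b)$ and $-M(a)$ are both asymptotic to $M_0'(y_*)\,r$. Expanding the weight gives $\mathbb E[y(y-u)]=\frac{r^2}{2(1-u^2)}+O(r^4)$, so $P(b)$ and $-P(a)$ both equal $ur+O(r^2)$. Equations \eqref{flow} and \eqref{chi3} now yield
\[
\frac{\dd (r^2)}{\dd Y}=\frac{2P(b)}{M(b)}+\frac{2P(a)}{M(a)}\longrightarrow-\frac{8y_*}{\rho_0''(y_*)},\qquad
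\chi=2-\frac{2u^2r^2}{1-u^2}+O(r^4).
\]
The derivative of $\chi$ at $Y_c$ from the side of Phase III is therefore $16y_*^3/[(1-y_*^2)\rho_0''(y_*)]$.

\subsection*{From Phase III to one cut}
Let $Y=Y_+-t$ with $t\downarrow0$. Comparing signs in \eqref{limit} shows that $a\to-1$ and $b\to a_+$, so the cut around $\theta=\pi$ shrinks to a point. The limit $M_0$ is the function \eqref{Ia} at $Y_+$. It is strictly decreasing and $\mA=0$, so $M_0(-1)>0>M_0(a_+)$.

Put $\varepsilon=1+a$ and $L=\log(1/\varepsilon)$. We have $P(a)=\mathbb E[(y-a)(r-y)]$. The total weight in this average is asymptotic to $L/\sqrt{2(1+a_+)}$. The numerator tends to
\[
\int_{-1}^{a_+}\frac{\frac12(1+a_+)-y}{\sqrt{(1-y)(a_+-y)}}\,\dd y=\sqrt{2(1+a_+)} .
\]
Hence $P(a)\sim2(1+a_+)/L$, and \eqref{flow} gives $L\,\dd\varepsilon/\dd t\to8/M_0(-1)$. Integrating, $\varepsilon L\sim8t/M_0(-1)$. It follows that $L\sim\log(1/t)$ and $\varepsilon=O(t)$. Since $\dot b$ stays bounded, also $b-a_+=O(t)$. The second expression in \eqref{chi3} becomes
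\[
\chi=\tfrac12(1-a_+)^2+\frac{8(1+a_+)+o(1)}{\log(1/t)} .
\]

\subsection{Order of the transitions and remarks}

The four computations give the following result.

\begin{thm}\label{thm:orders}
For any fermionic or bosonic mass spectrum, $\chi=\partial_Y^2\mf$ is continuous on $\mathbb R$ and analytic in the interior of each phase. Its singularities are as follows.
\begin{enumerate}
\item The transitions in this list are third order. The right derivative of $\chi$ minus its left derivative equals
\begin{align*}
\mathrm{Ib}|0:&\ \ -\frac8{J(1)}, & 0|\mathrm{Ia}:&\ \ -\frac8{J(-1)},\\
\mathrm{Ib}|\mathrm{II}:&\ \ -\frac{2(1+b)}{M_{\rm II}(-1)}, & \mathrm{II}|\mathrm{Ia}:&\ \ -\frac{2(1-a)}{M_{\rm II}(1)},\\
0|\mathrm{III},\ \mathrm{III}|0:&\ \ -\frac{16|y_*|^3}{(1-y_*^2)\rho_0''(y_*)} .
\end{align*}
The first line assumes a non-zero denominator, and its two jumps add when $\Psi(-1,1)=1$. The last line assumes $J(0)>0$, so that Phase \textup{0} is crossed and not merely touched.
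\item Between Phase \textup{III} and a one-cut phase, the third derivative of $\mf$ is infinite from the two-cut side. As $t\downarrow0$,
\begin{equation}\label{log}
\chi(Y_+-t)-\chi(Y_+)\sim\frac{8(1+a_+)}{\log(1/t)},\qquad
\chi(Y_-+t)-\chi(Y_-)\sim\frac{8(1-b_-)}{\log(1/t)} .
\end{equation}
\item For bosons with $J(-1)=0$, the transition $0|\mathrm{Ia}$ has order $5/2$:
\[
\chi(\Ya+t)-2\sim-\sqrt{\frac{128\,t}{3\rho_0''(-1)}} .
\]
If $J(1)=0$, the same holds for $\chi(\Yb-t)$ with $\rho_0''(1)$.
\end{enumerate}
\end{thm}

The logarithm in (2) is the one found for the birth of a cut in Hermitian models \cite{Eynard,AMM,MOR}. The exponent in (3) is that of the first multicritical point of \cite{PS}.

\begin{rmk}
The second order transitions of \cite{ST} were inferred from the discontinuity of the derivatives of the endpoints. That discontinuity is real at the boundary of Phase II, but \eqref{chi1} shows that these derivatives cancel out of $\chi$. For equal masses, $\chi=(1+2\tau)/2Y^2$ throughout Phase II. The third derivative of $\mf$ jumps by $-(\mu\pm1)^2\sqrt{1+2\tau}/(2\mu Y^2)$ at the lower and upper boundary in \eqref{IIequal}, respectively.
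\end{rmk}

\subsection*{Instantons}
The quantity $\mA$ in \eqref{A} is the action needed to move one eigenvalue from the cut to $\theta=\pi$. In the GWW model it vanishes only when the gap closes \cite{Marino}. For bosons with $J(-1)<0$ it vanishes while the gap is still open, and this is what ends Phase Ia.

\section{Analytic deformations of unitary matrix models}\label{sec:general}

We now consider an arbitrary real analytic potential, with no symmetry and no assumption on its critical points. Let $\mathscr B_\eta$ be the Banach space of bounded $2\pi$-periodic holomorphic functions on $|\im\theta|<\eta$ that are real on the real axis, with the supremum norm $\|\cdot\|_\eta$. Every real analytic potential lies in some $\mathscr B_\eta$.

Let $H$ be the real Sobolev space $H^{1/2}$ of the circle modulo constants, with norm $\|\cdot\|$ and inner product
\begin{equation}\label{Douglas}
\langle f,g\rangle=\sum_k|k|f_k\bar g_k=\iint\frac{(f(\theta)-f(\theta'))(g(\theta)-g(\theta'))}{|e^{\ii\theta}-e^{\ii\theta'}|^2}\,\frac{\dd\theta\,\dd\theta'}{(2\pi)^2}.
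\end{equation}

\begin{defin}
For a set $E$ of positive measure, let $\mathcal N_E\subset H$ be the closed subspace of functions that vanish almost everywhere on $E$. Let $\pi_E$ be the orthogonal projection onto it, and put
\[
Q_E(f)=\|f-\pi_Ef\|^2=\min\{\|g\|^2:\ g=f\text{ a.e. on }E\}.
\]
\end{defin}

We will show that $Q_{\Gamma_V}$ is the Hessian of $\mf$. At regular points, it is classical that the Hessian depends only on the support \cite{AJM}. The idea of differentiating an obstacle problem by means of projections goes back to Mignot \cite{Mignot}. The point here is a uniform estimate.

Fix $B>0$. Below, $\|V\|_\eta,\|W\|_\eta\le B$, the distance $\delta=\|W-V\|_\eta$ is small, and all constants depend only on $\eta$ and $B$. We write $\Gamma_\cap=\Gamma_V\cap\Gamma_W$ and $\Gamma_\cup=\Gamma_V\cup\Gamma_W$, and use the same subscripts for $\mathcal N$, $\pi$ and $Q$.

\subsection{Comparing two potentials}

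Put $v=W-V$ and $\psi=\varphi_W-\varphi_V$. By \eqref{rhophi}, for all $g\in H$,
\begin{equation}\label{pair}
\langle g,v-\psi\rangle=\int g\,\dd(\nu_V-\nu_W).
\end{equation}
Taking $g=\psi$ and using \eqref{EL},
\begin{equation}\label{mono}
\langle\psi,v-\psi\rangle=\int\varphi_W\,\dd\nu_V+\int\varphi_V\,\dd\nu_W\ge0 .
\end{equation}
Hence $\|v-\psi\|\le\|v\|$, that is,
\begin{equation}\label{Lip}
\left|\int g\,\dd(\nu_V-\nu_W)\right|\le\|g\|\,\|W-V\|.
\end{equation}
The variational formula \eqref{F} gives $-\int v\,\dd\nu_V\le\mf(W)-\mf(V)\le-\int v\,\dd\nu_W$. So $\mf$ is of class $C^1$, with
\begin{equation}\label{DF}
D\mf(V)[g]=-\int g\,\dd\nu_V=\langle g,V-\varphi_V\rangle-\int g\,\frac{\dd\theta}{2\pi}.
\end{equation}

Analyticity enters only through the following fact, which is deduced from \eqref{sqrtR} and \eqref{Lip} in Appendix \ref{app:cover}. There are constants $C$ and $\gamma>0$ such that
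\begin{equation}\label{cover}
\Gamma_\cup\setminus\Gamma_\cap\ \text{ is covered by at most $C$ arcs of length }\ \varepsilon=C\delta^\gamma .
\end{equation}
The densities are uniformly bounded, so $\Gamma_\cap$ has positive measure for small $\delta$.

\subsection{The effect of short arcs}

We claim that, for every $f\in\mathscr B_\eta$,
\begin{equation}\label{key}
\|(\pi_\cap-\pi_\cup)f\|^2=Q_\cup(f)-Q_\cap(f)\le\frac{C\|f\|_\eta^2}{\log(1/\delta)} .
\end{equation}
The equality holds because $\mathcal N_\cup\subset\mathcal N_\cap$.

For the inequality, let $z_j$ be the centres of the arcs in \eqref{cover}. Let $\zeta_j$ be the function on the plane that equals $1$ for $|z-z_j|\le\varepsilon$, equals $0$ for $|z-z_j|\ge\sqrt\varepsilon$, and is affine in $\log|z-z_j|$ in between. Its Dirichlet integral is $4\pi/\log(1/\varepsilon)$. By Dirichlet's principle, its restriction to the circle has $\|\zeta_j\|^2\le2/\log(1/\varepsilon)$. Truncation does not increase the norm \eqref{Douglas}. So $\zeta=\min(1,\sum_j\zeta_j)$ equals $1$ on $\Gamma_\cup\setminus\Gamma_\cap$ and satisfies
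\begin{equation}\label{zeta}
\|\zeta\|^2+\int\zeta^2\,\frac{\dd\theta}{2\pi}\le\frac{C}{\log(1/\delta)} .
\end{equation}

Let $h$ be the representative of $\pi_\cap f$ that vanishes on $\Gamma_\cap$. Truncating $f-h$ at $\pm\|f\|_\infty$ keeps it equal to $f$ on $\Gamma_\cap$ and does not increase its norm. By uniqueness of the minimizer, $\|h\|_\infty\le2\|f\|_\infty$. Now $(1-\zeta)h\in\mathcal N_\cup$, and $\zeta h\in\mathcal N_\cap$ is orthogonal to $f-h$. Thus
\[
Q_\cup(f)\le\|f-h+\zeta h\|^2=Q_\cap(f)+\|\zeta h\|^2 .
\]
To bound the last term, insert in \eqref{Douglas} the identity
\[
(\zeta_1h_1-\zeta_2h_2)^2=(h_1-h_2)(\zeta_1^2h_1-\zeta_2^2h_2)+h_1h_2(\zeta_1-\zeta_2)^2,
\]
where the subscripts now denote values at $\theta$ and $\theta'$. Since $\zeta^2h\in\mathcal N_\cap$, we have $\langle h,\zeta^2h\rangle=\langle f,\zeta^2h\rangle$. Therefore
\[
\|\zeta h\|^2\le\langle f,\zeta^2h\rangle+\|h\|_\infty^2\|\zeta\|^2
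\le\|\Lambda f\|_\infty\|h\|_\infty\int\zeta^2\,\frac{\dd\theta}{2\pi}+\|h\|_\infty^2\|\zeta\|^2 .
\]
Together with \eqref{zeta}, this proves \eqref{key}.

\subsection{Regularity of the free energy}

By \eqref{EL}, $\psi\in\mathcal N_\cap$. By \eqref{pair}, $v-\psi$ is orthogonal to $\mathcal N_\cup$. So $\xi=\psi-\pi_\cup v$ lies in $\mathcal N_\cap$ and is orthogonal to $\mathcal N_\cup$. Put $d=(\pi_\cap-\pi_\cup)v$. Then \eqref{mono} reads
\[
0\le\langle\xi,v-\psi\rangle=\langle\xi,d\rangle-\|\xi\|^2,
\]
whence $\|\xi\|\le\|d\|$. Since $\mathcal N_\cup\subset\mathcal N_{\Gamma_V}\subset\mathcal N_\cap$, we also have $\|(\pi_{\Gamma_V}-\pi_\cup)v\|\le\|d\|$. By \eqref{key},
\[
\|\varphi_W-\varphi_V-\pi_{\Gamma_V}(W-V)\|\le2\|d\|\le\frac{C\delta}{\sqrt{\log(1/\delta)}} .
\]
Thus $V\mapsto\varphi_V$ is Fr\'echet differentiable, with derivative $\pi_{\Gamma_V}$.

Both $\Gamma_V$ and $\Gamma_W$ lie between $\Gamma_\cap$ and $\Gamma_\cup$. So \eqref{key} bounds $|Q_{\Gamma_V}(f)-Q_{\Gamma_W}(f)|$ as well as $\frac14\|(\pi_{\Gamma_V}-\pi_{\Gamma_W})f\|^2$. If $\delta$ is not small, these bounds follow from $0\le Q_E(f)\le\|f\|^2$ after enlarging $C$. Differentiating \eqref{DF}, we reach the main result of this section.

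\begin{thm}\label{thm:C2}
The map $V\mapsto\varphi_V$ from $\mathscr B_\eta$ to $H$ is of class $C^1$, with derivative $\pi_{\Gamma_V}$. The planar free energy is of class $C^2$ on all of $\mathscr B_\eta$, and
\[
D^2\mf(V)[f,f]=Q_{\Gamma_V}(f).
\]
If $\|V\|_\eta,\|W\|_\eta\le B$ and $0<\|V-W\|_\eta\le\frac12$, then
\begin{equation}\label{modulus}
\left|D^2\mf(V)[f,f]-D^2\mf(W)[f,f]\right|\le\frac{C(\eta,B)\,\|f\|_\eta^2}{\log\left(1/\|V-W\|_\eta\right)} .
\end{equation}
In particular, no $C^2$ family of potentials in $\mathscr B_\eta$ has a first or second order transition.
\end{thm}

With finitely many masses, the potential \eqref{V} is locally a smooth function of $(Y,\tau_f,\mu_f)$ with values in some $\mathscr B_\eta$. So the theorem applies to \eqref{Z} in all of its parameters, and for mixed statistics too.

\begin{rmk}\label{rmk:response}
By \eqref{rhophi}, the derivative of $\rho$ in the direction $f$ is $\Lambda(\pi_{\Gamma_V}f-f)$. It can be recognized as follows. Suppose that $\sigma\in L^{3/2}$ has mean zero and vanishes off $\Gamma_V$, and that $f+\Lambda^{-1}\sigma$ is constant on $\Gamma_V$. Because $H^{1/2}\subset L^3$, the function $\Lambda^{-1}\sigma$ lies in $H$ and is orthogonal to $\mathcal N_{\Gamma_V}$. Hence $f+\Lambda^{-1}\sigma=\pi_{\Gamma_V}f$, and $\sigma$ is the derivative. For $f=-2\cos\theta$, these are the conditions imposed on $\dot\Phi$ in Section \ref{sec:WL}.
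\end{rmk}

\subsection*{The modulus is optimal}
By \eqref{log}, the right side of \eqref{modulus} is attained up to a constant. This already happens for bosons of equal mass with $-\tau>\frac{(\mu-1)^3}{2(3\mu-1)}$. So the Hessian satisfies no H\"older estimate in general.

\subsection*{Smoothness is not enough}
Let $\rho\ge0$ be smooth, of mean one, and zero on an arc $I$. Let $V$ be the smooth function of mean zero with $1-\Lambda V=\rho$. For $0\le\lambda\le1$ the density $1-\lambda\Lambda V$ is non-negative, so $\mf(\lambda V)=\frac12\lambda^2\|V\|^2$.

Dropping the constraint $\nu\ge0$ in \eqref{F} shows that $\mf(W)\le\frac12\|W\|^2-\int W\frac{\dd\theta}{2\pi}$ for every smooth $W$. Let $h\ge0$ be a smooth bump function supported in $I$, so that $\langle V,h\rangle=\int h\frac{\dd\theta}{2\pi}$. For $\lambda>1$,
\[
\mf(\lambda V)\le\mf\big(\lambda V-(\lambda-1)h\big)\le\frac{\lambda^2}2\|V\|^2-(\lambda-1)^2\left(\int h\,\frac{\dd\theta}{2\pi}-\frac12\|h\|^2\right).
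\]
The last bracket is positive once $h$ is multiplied by a small constant. So $\mf(\lambda V)$ is not twice differentiable at $\lambda=1$, and second order transitions do occur for $C^\infty$ potentials.

\section{Outlook}\label{sec:outlook}

For mixed statistics, Theorems \ref{thm:cuts} and \ref{thm:C2} control the number of cuts and the regularity of $\mf$. We have not determined the order in which the phases occur in that case.

All our results concern the planar limit. At finite $N$, the susceptibility in Phase III should also contain the oscillating terms of \cite{BDE}. It would be useful to see how they combine with the logarithm \eqref{log} when the new cut holds only a few eigenvalues.

Finally, Section \ref{sec:general} relies on the convexity of the functional \eqref{F}. It does not apply to complex weights, such as the meromorphic deformations of \cite{ST}, or to multi-trace actions that destroy this convexity.

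\appendix
\section{Technical details}

\subsection{The loop equation}\label{app:loop}

Let $V\in\mathscr B_\eta$ and $\nu=\nu_V$. Stationarity of \eqref{F} under $\theta\mapsto\theta+\epsilon k(\theta)$ gives, for every smooth periodic $k$,
\[
\frac12\iint\cot\frac{\theta-\theta'}2\,\big(k(\theta)-k(\theta')\big)\,\dd\nu\,\dd\nu=\int V'k\,\dd\nu .
\]
Take $k(\theta)=\cot\frac{x-\theta}2$ with $0<|\im x|<\eta$. The integrand on the left is then $1+k(\theta)k(\theta')$. With $G(x)=\int\cot\frac{x-\theta}2\,\dd\nu(\theta)$, we obtain $(V'-G)^2=-R_V$, where
\begin{equation}\label{R}
R_V(x)=1-V'(x)^2+2\int\big(V'(x)-V'(\theta)\big)\cot\frac{x-\theta}2\,\dd\nu(\theta).
\end{equation}
This function is holomorphic in the whole strip, so $G$ is bounded near the real axis. In the upper half-plane, $-\im G$ is the Poisson integral of $\nu$. Hence $\nu$ has a bounded density, given by \eqref{sqrtR}.

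For the potential \eqref{V}, evenness gives $V'(x)-G(x)=-\sin x\,\Phi(\cos x)$. Thus $R_V=(z^2-1)\Phi^2$ with $z=\cos x$.

\subsection{Covering the difference of two supports}\label{app:cover}

We prove \eqref{cover}. The integrand in \eqref{R} is bounded in $H$ as a function of $\theta$, uniformly in real $x$. So \eqref{Lip} gives $|R_V-R_W|\le C\delta$ on the circle. At a point of $\Gamma_\cup\setminus\Gamma_\cap$ we have $R_VR_W\le0$, by \eqref{sqrtR}. It is therefore enough to cover the set $\{|R_V|\le C\delta\}$.

The functions $R_V$ with $\|V\|_\eta\le B$ are uniformly bounded on $|\im x|<\eta/2$. Each has maximum at least $1$ on the circle, because $\rho$ has mean one. It follows that there are $n\ge1$ and $\kappa>0$ such that
\[
\max_{0\le j\le n}|R_V^{(j)}(\theta)|\ge2\kappa\qquad\text{for all such $V$ and all real $\theta$.}
\]
Otherwise, Montel's theorem would produce a non-zero holomorphic limit vanishing to infinite order at a point.

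The derivatives up to order $n+1$ are uniformly bounded. So the circle splits into a bounded number of arcs, on each of which $|R_V^{(j)}|\ge\kappa$ for a single $j\le n$. If $j=0$, the arc misses $\{|R_V|\le C\delta\}$ for small $\delta$. If $j\ge1$, Rolle's theorem shows that the arc meets this set in at most $2j+1$ intervals. On such an interval, of length $l$, the $j$th finite difference of $R_V$ with step $l/j$ gives $\kappa(l/j)^j\le2^jC\delta$. This proves \eqref{cover} with $\gamma=1/n$.

\end{document}
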